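\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[margin=3 cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\T}{\mathrm{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\DS}{\mathcal{DS}}
\newcommand{\UH}{\mathcal{UH}}

\begin{document}

\title[Dominated splittings and block Jacobi operators]{Dominated splittings and the spectrum of singular block Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every block Jacobi operator over a homeomorphism of a compact space we attach a continuous cocycle, and we show that this cocycle has a dominated splitting exactly at the energies outside the spectrum. The off-diagonal blocks may have arbitrary and varying rank, and the operator need not be self-adjoint. The splitting also determines the index of the half-line operator and the decay rate of the Green's function. For scalar self-adjoint operators we recover the extensions of Johnson's theorem due to Marx and to Alkorn and Zhang.
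\end{abstract}

\maketitle

\section{Introduction}

In this article we describe the spectrum of a general finite-range operator on $\Z$ through the dynamics of a matrix cocycle. Fix a homeomorphism $\T$ of a compact Hausdorff space $X$, an integer $m \geq 1$, and functions $b,c,v \in \mathcal{C}(X,M_m(\C))$. The associated \emph{block Jacobi operator} (BJO) is the family of bounded operators on $\ell^2(\Z,\C^m)$ given by
\begin{equation} \label{eq_op}
[H_x \psi]_n = b(\T^{n-1}x)\psi_{n-1} + c(\T^n x)\psi_{n+1} + v(\T^n x)\psi_n , \qquad x \in X .
\end{equation}
Its spectrum is the set $\Sigma := \bigcup_{x \in X} \sigma(H_x)$. A BJO is self-adjoint if $b=c^*$ and $v=v^*$. We call it \emph{singular} if $\det b$ or $\det c$ has a zero. Grouping $r$ consecutive sites turns any operator of range $r$ with continuous sampling functions into a BJO over $\T^r$. So (\ref{eq_op}) also covers higher order difference operators, CMV matrices and one-dimensional quantum walks.

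The model for our results is Johnson's theorem \cite{Johnson}: an energy is outside the spectrum of a Schr\"odinger operator exactly when the transfer matrices are uniformly hyperbolic. Singular operators have no invertible transfer matrices. Marx \cite{Marx} found that for scalar ($m=1$) self-adjoint quasi-periodic operators the theorem survives if one multiplies the transfer matrix by $c$ and replaces uniform hyperbolicity by domination. Alkorn and Zhang \cite{AZ} removed his assumptions on the coefficients and the base. They treat all bounded scalar self-adjoint Jacobi operators, and all topologically transitive $\T$.

Outside this class, Johnson's theorem is known for self-adjoint operators on a strip with \emph{invertible} off-diagonal blocks \cite{HP,OC}, and for Schr\"odinger operators with complex potentials \cite{GJYZ}; see \cite{WWYZ} for the Hatano--Nelson model. There are versions for CMV matrices \cite{DFLY,FOZ}, and a perturbative version for analytic hopping of infinite range \cite{LWYZ}, a setting we do not treat. Under structural assumptions on the blocks, singular BJO have been studied by means of reduced transfer matrices \cite{SB,WZ}. Apart from models which reduce to $2\times 2$ cocycles, we know of no theorem of Johnson type for singular BJO with $m \geq 2$, even self-adjoint ones. Nor do we know of one for general non-self-adjoint singular operators with $m=1$.

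The first difficulty is to find the cocycle, since the direct analogues of Marx's theorem are false in both situations (Sec.~\ref{sec_cocycles}). Where $c(x)$ is invertible, the equation $H_x\psi=E\psi$ has the transfer matrix
\begin{equation} \label{eq_B}
B^E(x) = \begin{pmatrix} c(x)^{-1}(E-v(x)) & -c(x)^{-1}b(\T^{-1}x) \\ I & 0 \end{pmatrix}.
\end{equation}
We let it act on the \emph{whole} exterior algebra $\Lambda := \bigoplus_{k=0}^{2m}\Lambda^k$, where $\Lambda^k:=\Lambda^k\C^{2m}$, and set
\begin{equation} \label{eq_A}
A^{E,k}(x) := \det c(x) \, \Lambda^k B^E(x) , \qquad \bA^E(x) := \bigoplus_{k=0}^{2m} A^{E,k}(x) .
\end{equation}
The single factor $\det c(x)$ clears the denominators in every degree. Indeed, by (\ref{eq_factor}) below, the entries of $\bA^E(x)$ are universal polynomials in $E$ and the entries of $b(\T^{-1}x)$, $c(x)$, $v(x)$. These polynomials define $\bA^E$ on all of $X$, even if $\det c \equiv 0$.

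For a continuous matrix function $D$ on $X$, acting on a space $V$ with $2\leq\dim V<\infty$, put $D_n(x) := D(\T^{n-1}x)\cdots D(x)$ and $D_0:=I$. We write $(\T,D) \in \DS$, and speak of a \emph{dominated splitting}, if there are $N \in \mathbb{N}$ and a continuous splitting $V = S_x^{(1)} \oplus S_x^{(2)}$ with $\dim S_x^{(1)}=1$ such that $D_N(x)S_x^{(j)} \subseteq S^{(j)}_{\T^N x}$ for $j=1,2$ and
\begin{equation} \label{eq_DS}
\Vert D_N(x) w_1 \Vert > \Vert D_N(x) w_2 \Vert \quad \mbox{for all $x\in X$ and all unit vectors $w_j \in S_x^{(j)}$.}
\end{equation}
For $V=\C^2$ this is the definition used in \cite{Marx}.

Let $H_{x,+}$ be the compression of $H_x$ to the sites $n \geq 0$, and let $G^E_x(n,j) \in M_m(\C)$ be the blocks of $(H_x-E)^{-1}$. Singular values are denoted by $s_1 \geq s_2 \geq \dots$.

\begin{theorem} \label{thm_main}
For every BJO,
\begin{equation} \label{eq_main}
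\Sigma = \{ E \in \C : (\T,\bA^E) \notin \DS \} .
\end{equation}
Moreover, if $E \notin \Sigma$, then:
\begin{itemize}
\item[(i)] $H_{x,+}-E$ is Fredholm, and the dominating line $S_x^{(1)}$ lies in $\Lambda^k$ with $k = m - \ind (H_{x,+}-E)$.
\item[(ii)] The rate of domination is the decay rate of the Green's function:
\[
\lim_{n \to +\infty} \frac1n \log \sup_{x \in X} \frac{s_2(\bA_n^E(x))}{s_1(\bA_n^E(x))} = \limsup_{\vert n \vert \to \infty} \frac{1}{\vert n \vert} \log \sup_{x \in X} \Vert G_x^E(n,0) \Vert \in [-\infty,0) .
\]
\end{itemize}
\end{theorem}

For self-adjoint operators the middle degree suffices.

\begin{theorem} \label{thm_sa}
For every self-adjoint BJO,
\begin{equation} \label{eq_sa}
\Sigma = \{ E \in \C : (\T,A^{E,m}) \notin \DS \} .
\end{equation}
\end{theorem}

\begin{remark} \label{rem_main}
\begin{itemize}
\item[(i)] If $x_0$ has a dense orbit, then $\Sigma = \sigma(H_{x_0})$. Indeed, for $\delta>0$, the set of $x$ such that $\Vert (H_x-E)\psi \Vert \geq \delta \Vert \psi \Vert$ and $\Vert (H_x-E)^*\psi \Vert \geq \delta \Vert \psi \Vert$ for all finitely supported $\psi$ is closed and $\T$-invariant. In particular, the theorems describe the spectrum of any single block Jacobi matrix with bounded coefficients: let $X$ be the orbit closure of the coefficient sequence under the shift.
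\item[(ii)] For $m=1$ and $b=\overline{c}$, the cocycle $A^{E,1}$ is that of \cite{Marx}; see (\ref{eq_scalar}). Hence the case $m=1$ of Theorem \ref{thm_sa} gives \cite[Theorem 1.1]{Marx} and its extension to transitive $\T$ in \cite{AZ}.
\item[(iii)] Let $\T$ be an irrational rotation of the circle. By \cite[Theorem 1.2]{AJS}, an analytic, possibly non-invertible cocycle $D$ whose two largest Lyapunov exponents differ is in $\DS$ if and only if the top exponent of $D(\cdot+it)$ is an affine function of $t$ near $0$. Domination forces these two exponents to differ. So for any BJO with analytic coefficients, $E\notin\Sigma$ if and only if the top exponent of $\bA^E$ is simple and is affine in this sense.
\end{itemize}
\end{remark}

Several ingredients of the proof have earlier sources. The relation between invertibility and dichotomy for singular difference equations is due to Ben-Artzi, Gohberg and Kaashoek \cite{BGK}; Sec.~\ref{subsec_half} proves the form of it that we need. The action of a linear relation on an exterior algebra, of which (\ref{eq_factor}) is an instance, is known from representation theory \cite{Neretin}. Exterior powers and singular values are standard tools for domination \cite{BG,AJS}. What we add is the equivalence of invertibility with domination of (\ref{eq_A}), together with its refinements. The proof does not distinguish cases according to where, or by how much, the blocks lose rank.

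The article is organized as follows. Sec.~\ref{sec_cocycles} constructs the cocycles and states Theorem \ref{thm_gauge}, which gives the spectral meaning of domination in a single degree. Sec.~\ref{sec_nonsing} makes the link to uniform hyperbolicity for non-singular operators. In Sec.~\ref{sec_dom} we obtain the splitting for $E \notin \Sigma$, along with (i) and (ii). In Sec.~\ref{sec_conv} we prove the converse by writing the resolvent explicitly in terms of the splitting. Theorems \ref{thm_gauge} and \ref{thm_sa} are deduced in Sec.~\ref{sec_last}.

Throughout, $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants that may depend on $E$, but not on the base point or on the time indices.

\section{Block Jacobi cocycles} \label{sec_cocycles}

Put $d:=2m$, fix $E\in\C$, and define
\begin{equation} \label{eq_PQ}
P(x) := \begin{pmatrix} c(x) & 0 \\ 0 & I \end{pmatrix}, \qquad Q(x) := \begin{pmatrix} E-v(x) & -b(\T^{-1}x) \\ I & 0 \end{pmatrix}.
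\end{equation}
Then $B^E=P^{-1}Q$ wherever $c$ is invertible. We will work with the first order operator on $\ell^2(\Z,\C^d)$,
\begin{equation} \label{eq_L}
[L_x u]_n := P(\T^n x)u_{n+1} - Q(\T^n x)u_n .
\end{equation}
For $u_n=(\psi_n,\phi_n)$, the equation $L_xu=(f,h)$ says that
\begin{equation} \label{eq_LH}
[(H_x-E)\psi]_n = f_n - b(\T^{n-1}x)h_{n-1} , \qquad \phi_n = \psi_{n-1}+h_{n-1} .
\end{equation}
Hence $L_x$ is invertible if and only if $H_x-E$ is. In that case we denote the $d \times d$ blocks of $L_x^{-1}$ by $K_x(n,j)$.

For a square matrix $M$, let $\Lambda M := \bigoplus_k \Lambda^k M$, with $\Lambda^0M=1$. If $M$ is invertible, set $\Adj M := \det M \cdot \Lambda(M^{-1})$. By Jacobi's formula for the minors of an inverse, the entries of $\Adj M$ in each degree are signed minors of $M$. Therefore $\Adj$ extends polynomially to all matrices, and $\Adj(MM')=\Adj M' \Adj M$ by continuity. The definition of the cocycle (\ref{eq_A}) at an arbitrary point is
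\begin{equation} \label{eq_factor}
\bA^E(x) = \Adj P(x) \; \Lambda Q(x) .
\end{equation}

For $u \in \C^d$, let $\varepsilon(u)$ be the operator $w \mapsto u \wedge w$ on $\Lambda$. For a row vector $\xi$, let $\iota(\xi)$ be the contraction with $\xi$. For all $M \in M_d(\C)$ one has
\begin{gather}
\iota(\xi)\varepsilon(u)+\varepsilon(u)\iota(\xi) = (\xi u) I , \label{eq_car} \\
\Lambda M \, \varepsilon(u) = \varepsilon(Mu)\, \Lambda M , \qquad \iota(\xi)\, \Lambda M = \Lambda M \, \iota(\xi M) , \label{eq_int1} \\
\varepsilon(u) \Adj M = \Adj M \; \varepsilon(Mu) , \qquad \iota(\xi M) \Adj M = \Adj M \; \iota(\xi) . \label{eq_int2}
\end{gather}
The first two lines are standard. The third follows from the second applied to $M^{-1}$, and then for all $M$ by continuity.

Two examples explain the choice (\ref{eq_A}). First, one might try to use only the $2m \times 2m$ matrix $\det c \cdot B^E = A^{E,1}$. It has the classical adjugate of $P$ as a factor. So it has rank at most one wherever $\det c=0$, and it vanishes wherever $c$ has corank at least two, whatever the value of $E$.

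Second, for $m=1$ the three blocks of $\bA^E$ are
\begin{equation} \label{eq_scalar}
A^{E,0}(x)=c(x), \quad A^{E,1}(x)=\begin{pmatrix} E-v(x) & -b(\T^{-1}x) \\ c(x) & 0 \end{pmatrix}, \quad A^{E,2}(x)=b(\T^{-1}x) .
\end{equation}
Take $c\equiv\e^{g}$, $b\equiv\e^{-g}$, $v\equiv0$ with $g>0$, and write $E=z+z^{-1}$ with $\vert z \vert \geq 1$. Then $\Sigma$ is the ellipse $\vert z \vert = \e^g$, whereas $A^{E,1}$ fails to be dominated exactly on $[-2,2]$. Both inclusions in (\ref{eq_sa}) thus fail without self-adjointness. The eigenvalues of $\bA^E$ are $\e^{\pm g}$ and $z^{\pm 1}$, and the largest modulus is repeated exactly on the ellipse, in agreement with (\ref{eq_main}).

This example reflects a general fact. For $g \in \mathcal{C}(X,\mathbb{R})$, let $H^g$ be the BJO obtained from (\ref{eq_op}) by replacing $c$ with $\e^{g}c$ and $b$ with $\e^{-g}b$.

\begin{theorem} \label{thm_gauge}
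Let $1 \leq k \leq 2m-1$ and $E\in\C$. For every BJO, $(\T,A^{E,k}) \in \DS$ if and only if there is $g \in \mathcal{C}(X,\mathbb{R})$ such that
\begin{equation} \label{eq_adm}
H^g_x-E \mbox{ is invertible and } \ind(H^g_{x,+}-E)=m-k , \mbox{ for all } x \in X .
\end{equation}
If $\T$ is uniquely ergodic, $g$ can be chosen constant.
\end{theorem}

For $k=m$, this is a variable-coefficient counterpart of the two classical descriptions of the Schmidt--Spitzer set of a banded Toeplitz matrix, one by the moduli of the characteristic roots and one by the spectra of the rescaled operators (cf.\ \cite{SS}).

\section{Non-singular block Jacobi operators} \label{sec_nonsing}

This section is not needed for the proofs. If $b$ and $c$ are invertible everywhere, then $B^E$ is a continuous $GL(d,\C)$-cocycle. Write $(\T,B^E) \in \UH$ if there is a continuous invariant splitting $\C^d=V_-(x)\oplus V_+(x)$, of any dimensions, such that forward iterates contract $V_+$ and backward iterates contract $V_-$ at a uniform exponential rate. Then
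\begin{equation} \label{eq_UH}
(\T,B^E) \in \UH \quad \Longleftrightarrow \quad (\T,\bA^E) \in \DS .
\end{equation}

For ``$\Rightarrow$'', decompose $\Lambda$ into the invariant spaces $\Lambda^pV_- \wedge \Lambda^qV_+$. The top exterior power of $V_-$ dominates all the others, since each of them omits an expanded factor or includes a contracted one. The scalar $\det c$ has no effect on this comparison. For ``$\Leftarrow$'', Theorem \ref{thm_main} gives $E\notin\Sigma$. Lemmas \ref{lem_decay} and \ref{lem_split} then supply the splitting and the contraction, the maps $F$ and $R$ there being restrictions of $B^E$ and its inverse.

So for non-singular BJO, (\ref{eq_main}) takes the familiar form $\C \setminus \Sigma=\{E : (\T,B^E)\in\UH\}$ of \cite{Johnson,HP,OC,GJYZ}.

\section{Domination off the spectrum} \label{sec_dom}

Here we prove the inclusion ``$\supseteq$'' in (\ref{eq_main}), as well as parts (i) and (ii) of Theorem \ref{thm_main}.

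\subsection{Basic properties of dominated splittings}

The following facts are standard for invertible cocycles. We check that they do not require invertibility.

\begin{lemma} \label{lem_DS}
Let $(\T,D) \in \DS$. Let $\Pi_x$ be the projection onto $S_x^{(1)}$ along $S_x^{(2)}$, and let $\lambda_n(x)$ be the norm of $D_n(x)$ on $S_x^{(1)}$.
\begin{itemize}
\item[(i)] The splitting is unique, and $D(x)\Pi_x=\Pi_{\T x}D(x) \neq 0$. In particular, $\lambda_1$ is continuous and positive, and $\lambda_n(x)=\prod_{j=0}^{n-1}\lambda_1(\T^jx)$. A matrix which commutes with all $D(x)$ commutes with all $\Pi_x$.
\item[(ii)] There is $\gamma>0$ such that
\[
s_1(D_n(x)) \asymp \lambda_n(x), \qquad s_2(D_n(x)) \asymp \Vert D_n(x)|_{S_x^{(2)}} \Vert \lesssim \e^{-\gamma n}\lambda_n(x) .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $n$ run through the multiples of $N$ first. By (\ref{eq_DS}) and compactness, $\lambda_N \asymp 1$ and $\Vert D_n(x)|_{S_x^{(2)}}\Vert \leq \e^{-\gamma n}\lambda_n(x)$ for some $\gamma>0$. As $\Pi_x$ is bounded, $\Vert D_n(x) \Vert \asymp \lambda_n(x)$. Decomposing vectors along the splitting, we obtain two characterizations:
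\begin{itemize}
\item $w \in S_x^{(2)}$ if and only if $\Vert D_n(x)w \Vert = o(\Vert D_n(x) \Vert)$;
\item $w \in S_x^{(1)}$ if and only if there are vectors $w_n$ with $w=D_n(\T^{-n}x)w_n$ and $\Vert w_n \Vert \, \Vert D_n(\T^{-n}x) \Vert = O(1)$.
\end{itemize}
They imply uniqueness, since $N$ may be replaced by any multiple. They also show that a matrix commuting with all $D(x)$ preserves both spaces.

From $D_{n+N}(x)=D_{N-1}(\T^{n+1}x)D_n(\T x)D(x)$ we get $\lambda_n(x) \asymp \lambda_{n+N}(x) \lesssim \lambda_n(\T x)$. Using this $N-1$ more times gives $\lambda_n(\T x) \lesssim \lambda_n(\T^Nx) \asymp \lambda_n(x)$. Thus $\Vert D_n(\T x)\Vert \asymp \Vert D_n(x) \Vert$. Together with $D_n(\T x)D(x)=D(\T^nx)D_n(x)$, the two characterizations now give $D(x)S_x^{(j)} \subseteq S_{\T x}^{(j)}$. Since $\lambda_N>0$, also $\lambda_1>0$. This proves (i), and extends the estimates above to all $n \geq 0$, up to constants.

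It remains to estimate $s_2$. As $D_n(x)\Pi_x$ has rank one, $s_2(D_n(x)) \leq \Vert D_n(x)(I-\Pi_x)\Vert$. The angle of the splitting is bounded below, so for unit vectors $w_j \in S_x^{(j)}$,
\[
s_1(D_n(x))s_2(D_n(x)) \geq \Vert D_n(x)w_1 \wedge D_n(x)w_2 \Vert \gtrsim \lambda_n(x)\Vert D_n(x)w_2 \Vert .
\]
This is the matching lower bound.
\end{proof}

By (ii), $\DS$ is preserved under continuous conjugacies and under multiplication by continuous nowhere vanishing scalar functions.

\begin{remark}
The two factors in (\ref{eq_factor}) may be interchanged. To see this, let $D=YZ$ with $Y,Z$ continuous and $(\T,D)\in\DS$, and put $\widetilde{D}(x):=Z(x)Y(\T^{-1}x)$. The line $Z(x)S_x^{(1)}$ and the hyperplane $\ker(\Pi_{\T x}Y(x))$ form a continuous $\widetilde{D}$-invariant splitting over $\T x$. It is dominated, because $\widetilde{D}_n(\T x)=Z(\T^nx)D_{n-1}(\T x)Y(x)$ and $Z$ is bounded below on $S^{(1)}$. Interchanging twice gives $D\circ\T^{-1}$, so the converse holds too. Hence (\ref{eq_main}) and (\ref{eq_sa}) remain true for $\Lambda Q(x)\Adj P(\T^{-1}x)$ and its middle block, respectively. For $m=1$ that block is the alternative cocycle $\widetilde{A}^E$ of \cite[Theorem 2.1]{Marx}.
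\end{remark}

\subsection{Half-line solutions} \label{subsec_half}

For the rest of this section, $E \notin \Sigma$, so that every $L_x$ is invertible. The next lemma combines the Combes--Thomas argument \cite{CT} with a compactness argument familiar from the theory of limit operators \cite{CL}.

\begin{lemma} \label{lem_decay}
The blocks $K_x(n,j)$ are continuous in $x$, and $\Vert K_x(n,j) \Vert \lesssim \e^{-\gamma \vert n-j \vert}$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
For a positive sequence $\rho$ with $\vert \log (\rho_n/\rho_{n+1}) \vert \leq \eta$, define $L_x^\rho$ by replacing $P(\T^nx)$ in (\ref{eq_L}) with $(\rho_n/\rho_{n+1})P(\T^nx)$. Then $L_x^\rho(\rho u)=\rho L_xu$, and on both $\ell^2$ and $\ell^\infty$,
\begin{equation} \label{eq_weight}
\Vert L_x^\rho-L_x \Vert \leq (\e^\eta-1)\Vert P \Vert_\infty .
\end{equation}
Suppose that $u \in \ell^\infty$ and $L_xu=0$. Take $\rho_n=\e^{-\eta \vert n \vert}$ with $\eta>0$ so small that $L_x^\rho$ is invertible on $\ell^2$. Since $\rho u \in \ell^2$, we get $u=0$. Thus each $L_x$ is injective on $\ell^\infty$.

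We claim that there is $\delta>0$ with
\begin{equation} \label{eq_lower}
\Vert L_x u \Vert_\infty \geq \delta \Vert u \Vert_\infty \quad \mbox{for all } x \in X, \ u \in \ell^\infty .
\end{equation}
If not, then after shifting we find $x_i$ and $u^i$ with $\Vert u^i \Vert_\infty=1$, $\Vert u^i_0 \Vert \geq 1/2$ and $\Vert L_{x_i}u^i \Vert_\infty \to 0$. Closed balls of $\ell^\infty$ are compact for pointwise convergence, so $(x_i,u^i)$ has a cluster point $(x,u)$. It satisfies $L_xu=0$ and $u_0 \neq 0$, a contradiction.

Choose $\gamma>0$ with $(\e^\gamma-1)\Vert P \Vert_\infty \leq \delta/2$. For $f \in \C^d$, let $u=L_x^{-1}(f\delta_j)$ and $\rho_n=\e^{\gamma \min(\vert n-j \vert,r)}$. By (\ref{eq_weight}) and (\ref{eq_lower}),
\[
\tfrac{\delta}{2}\Vert \rho u \Vert_\infty \leq \Vert L_x^\rho(\rho u) \Vert_\infty = \Vert f \Vert .
\]
Letting $r \to \infty$ gives the decay. Finally, $x \mapsto L_x^{-1}(f\delta_j)$ maps $X$ into a closed ball of $\ell^\infty$, which we give its compact topology of pointwise convergence. By injectivity on $\ell^\infty$, the graph of this map is the closed set $\{(x,u): L_xu=f\delta_j\}$. The map is therefore continuous.
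\end{proof}

A \emph{right solution at $x$} is a square summable sequence $(u_n)_{n \geq 0}$ with $[L_xu]_n=0$ for $n \geq 0$. A \emph{left solution at $x$} is a square summable sequence $(u_n)_{n \leq 0}$ with $[L_xu]_n=0$ for $n \leq -1$. Let $V_+(x)$ and $V_-(x)$ be the spaces of the values $u_0$ of right and left solutions, respectively. They take the place of the Weyl $m$-functions used in \cite{Marx}.

Let $u^-$ be a left solution at $x$ and $u^+$ a right solution at $\T x$. Joining them gives a sequence which $L_x$ maps to $f\delta_0$, where $f=P(x)u_0^+-Q(x)u_0^-$. Hence
\begin{equation} \label{eq_glue}
K_x(n,0)\big(P(x)u_0^+-Q(x)u_0^-\big) = \begin{cases} u_n^- , & n \leq 0 , \\ u_{n-1}^+ , & n \geq 1 . \end{cases}
\end{equation}
Conversely, for every $f \in \C^d$ the sequence $K_x(\cdot,0)f$ arises in this way.

Taking one of $u^\pm$ to be zero in (\ref{eq_glue}) shows that a half-line solution is determined by $u_0$. So there are well-defined linear maps
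\[
F(x): V_+(x) \to V_+(\T x), \ u_0 \mapsto u_1 , \qquad R(x): V_-(\T x) \to V_-(x), \ u_0 \mapsto u_{-1} ,
\]
and they satisfy
\begin{equation} \label{eq_FR}
Q(x)=P(x)F(x) \mbox{ on } V_+(x), \qquad P(x)=Q(x)R(x) \mbox{ on } V_-(\T x) .
\end{equation}
Put $F_n(x):=F(\T^{n-1}x)\cdots F(x)$, $R_n(x):=R(x)\cdots R(\T^{n-1}x)$, and
\[
r_n(x):=\max\{\Vert F_n(x) \Vert, \Vert R_n(x) \Vert\}, \qquad \overline{r}_n := \sup_{x\in X} r_n(x) .
\]

\begin{lemma} \label{lem_split}
\begin{itemize}
\item[(i)] The map $(w_-,w_+) \mapsto Q(x)w_-+P(x)w_+$ is a bijection from $V_-(x) \times V_+(\T x)$ onto $\C^d$.
\item[(ii)] $\C^d=V_-(x) \oplus V_+(x)$, and the projection onto $V_-(x)$ is $\pi(x)=-K_x(0,0)Q(x)$. The function $\kappa(x):=\dim V_-(x)$ is locally constant and $\T$-invariant.
\item[(iii)] For $n\geq 1$, \ $\overline{r}_n \lesssim \max_\pm \sup_x \Vert K_x(\pm n,0) \Vert \lesssim \overline{r}_{n-1}+\overline{r}_n$.
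\item[(iv)] $H_{x,+}-E$ is Fredholm of index $m-\kappa(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Injectivity follows from (\ref{eq_glue}), and surjectivity from the sentence after it.

(ii) A left and a right solution at $x$ with the same value at $0$ join to an element of $\ker L_x$. So $V_-(x) \cap V_+(x)=\{0\}$. Given $w \in \C^d$, let $y_n=K_x(n,0)Q(x)w$. Then $(y_n)_{n \leq 0}$ is a left solution, and $(y_0+w,y_1,y_2,\dots)$ is a right solution. Thus $w=-y_0+(y_0+w)$ is the required decomposition. By Lemma \ref{lem_decay}, $\pi$ is continuous, so $\kappa$ is locally constant. Counting dimensions in (i) gives $\kappa(x)=\kappa(\T x)$.

(iii) By (\ref{eq_glue}), $F_n(x)=K_x(n,0)Q(x)$ on $V_+(x)$, and $R_n(\T^{-n}x)=-K_x(-n,0)Q(x)$ on $V_-(x)$. In the other direction, $K_x(n,0)=F_{n-1}(\T x)K_x(1,0)$ and $K_x(-n,0)=R_n(\T^{-n}x)K_x(0,0)$.

(iv) Consider the map which sends a square summable $(\psi_n)_{n \geq -1}$ to $([(H_x-E)\psi]_n)_{n \geq 0}$. It is onto $\ell^2$, because $H_x-E$ is onto. Through $u_n=(\psi_n,\psi_{n-1})$, its kernel is the space of right solutions. So it is Fredholm of index $2m-\kappa(x)$. The operator $H_{x,+}-E$ is its restriction to the subspace $\psi_{-1}=0$, which has codimension $m$.
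\end{proof}

\subsection{Proof of Theorem \ref{thm_main}: the inclusion ``$\supseteq$'' and parts (i), (ii)} \label{subsec_proof}

For each $x$, let the columns of $M_\pm(x)$ be an orthonormal basis of $V_\pm(x)$, and put $M(x):=(M_-(x) \,|\, M_+(x))$. The bases need not depend continuously on $x$. We only use that $M(x)$ and $M(x)^{-1}$ are uniformly bounded, which holds since $\pi$ is bounded. Identify $F(x)$ and $R(x)$ with their matrices in these bases.

By Lemma \ref{lem_split}\,(i), the matrix $W(x):=(Q(x)M_-(x) \,|\, P(x)M_+(\T x))$ is invertible. The relations (\ref{eq_FR}) become
\[
P(x)M(\T x)=W(x)\begin{pmatrix} R(x) & 0 \\ 0 & I \end{pmatrix}, \qquad Q(x)M(x)=W(x)\begin{pmatrix} I & 0 \\ 0 & F(x) \end{pmatrix} .
\]
Apply $\Adj$ to the first equation and $\Lambda$ to the second, and multiply. Since $\Adj W \, \Lambda W=(\det W) I$, this gives
\begin{equation} \label{eq_normal1}
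\det M(\T x) \; \Lambda M(\T x)^{-1}\,\bA^E(x)\,\Lambda M(x) = \det W(x) \; \big(\Adj R(x) \otimes \Lambda F(x)\big) .
\end{equation}
Here $\kappa=\kappa(x)$ and $\Lambda$ is identified with $\Lambda\C^\kappa \otimes \Lambda\C^{d-\kappa}$. We used the identity $\Adj(\diag(R,I))\,\Lambda(\diag(I,F))=\Adj R \otimes \Lambda F$, which is clear for invertible $R$ and extends by continuity. As $\Adj$ reverses products, iterating (\ref{eq_normal1}) yields
\begin{equation} \label{eq_normal}
\Lambda M(\T^n x)^{-1}\,\bA_n^E(x)\,\Lambda M(x) = t_n(x) \, \big(\Adj R_n(x) \otimes \Lambda F_n(x)\big), \qquad t_n(x) \in \C \setminus \{0\} .
\end{equation}

The tensor product in (\ref{eq_normal}) preserves each space $\Lambda^p\C^\kappa \otimes \Lambda^q\C^{d-\kappa}$. On the line $(p,q)=(\kappa,0)$ it is the identity, \emph{whatever the ranks of $R_n$ and $F_n$}. By the singular value decomposition, the norm of $\Adj R_n$ in degree $p$ is the product of the $\kappa-p$ largest singular values of $R_n$. So the norm of the tensor product on the $(p,q)$ summand is at most $\Vert R_n(x) \Vert^{\kappa-p}\Vert F_n(x) \Vert^q$. Equality holds for $(\kappa-1,0)$ if $\kappa>0$, and for $(\kappa,1)$ if $\kappa<d$.

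Now define
\[
S_x^{(1)}:=\Lambda^{\kappa}V_-(x), \qquad S_x^{(2)}:=\bigoplus_{(p,q) \neq (\kappa,0)} \Lambda^pV_-(x) \wedge \Lambda^qV_+(x) .
\]
The projection onto $S_x^{(1)}$ along $S_x^{(2)}$ is $\Lambda^\kappa\pi(x)$ in degree $\kappa$ and zero in the other degrees. Hence the splitting is continuous. By (\ref{eq_normal}) it is invariant, and $\bA_n^E(x)$ does not vanish on $S_x^{(1)}$. Lemmas \ref{lem_decay} and \ref{lem_split}\,(iii) give $r_n(x) \lesssim \e^{-\gamma n}$. In particular $r_n$ is bounded, and the norm estimates above show that
\begin{equation} \label{eq_ratio}
\frac{\Vert \bA_n^E(x)|_{S_x^{(2)}} \Vert}{\Vert \bA_n^E(x)|_{S_x^{(1)}} \Vert} \asymp r_n(x) \lesssim \e^{-\gamma n} .
\end{equation}
Therefore $(\T,\bA^E) \in \DS$. Part (i) follows from Lemma \ref{lem_split}\,(iv).

For part (ii), Lemma \ref{lem_DS}\,(ii) and (\ref{eq_ratio}) give $\sup_x s_2(\bA^E_n(x))/s_1(\bA^E_n(x)) \asymp \overline{r}_n$. The sequence $\overline{r}_n$ is submultiplicative, so $\lim \frac1n\log \overline{r}_n$ exists in $[-\infty,0)$. By Lemma \ref{lem_split}\,(iii), it equals
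\begin{equation} \label{eq_Krate}
\limsup_{\vert n \vert \to \infty} \frac{1}{\vert n \vert}\log \sup_{x\in X} \Vert K_x(n,0) \Vert .
\end{equation}
By (\ref{eq_LH}), $G_x^E(n,0)$ is the upper left block of $K_x(n,0)$, and for $n \neq 1$,
\[
\Vert K_x(n,0) \Vert \lesssim \max\{\Vert G^E_x(n',j) \Vert : n' \in \{n-1,n\}, \ j \in \{0,1\}\} .
\]
Since $G^E_x(n',j)=G^E_{\T^jx}(n'-j,0)$, we may replace $K$ by $G^E$ in (\ref{eq_Krate}). \qed

\section{No domination on the spectrum} \label{sec_conv}

The argument of \cite{Marx} for this direction relies on generalized eigenfunctions, and on a dense set of orbits which avoid the zeros of $c$. Neither is available in our setting. We construct the inverse of $L_x$ directly, by a formula modeled on the two-point function of free fermions. We use the convention $A^{E,-1}=A^{E,d+1}=0$.

\begin{prop} \label{prop_green}
Let $0 \leq k \leq d$. Let $\Pi_x$ be a continuous family of rank one projections on $\Lambda^k$ with $A^{E,k}(x)\Pi_x=\Pi_{\T x}A^{E,k}(x) \neq 0$ for all $x$, and let $\lambda_n(x)$ be the norm of $A_n^{E,k}(x)$ on $\Ran\Pi_x$. Suppose that for some $\gamma>0$ and both signs,
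\begin{equation} \label{eq_hyp}
\Vert A_n^{E,k\pm1}(x) \Vert \lesssim \e^{-\gamma n}\lambda_n(x) .
\end{equation}
Then $E \notin \Sigma$, and $\ind(H_{x,+}-E)=m-k$ for all $x\in X$.
\end{prop}

\begin{proof}
Fix $x$. Write $P_n=P(\T^nx)$ and $Q_n=Q(\T^nx)$, and let $\Phi(n,j):=\bA^E_{n-j}(\T^jx)$ for $n \geq j$. The cocycle maps each line $\Ran\Pi_{\T^nx}$ bijectively onto the next. So there are non-zero vectors $\omega_n \in \Ran\Pi_{\T^nx}$, $n \in \Z$, with $\Phi(n+1,n)\omega_n=\omega_{n+1}$. Define functionals $\ell_n$ on $\Lambda^k$ by $\Pi_{\T^nx}=\omega_n\ell_n$, and extend them by zero to the other degrees. Then
\begin{equation} \label{eq_omega}
\ell_n\omega_n=1, \qquad \ell_{n+1}\Phi(n+1,n)=\ell_n, \qquad \Vert \ell_n \Vert \Vert \omega_n \Vert \lesssim 1, \qquad \Vert \omega_{n+1} \Vert \asymp \Vert \omega_n \Vert .
\end{equation}
The last two bounds follow from compactness of $X$. By (\ref{eq_hyp}),
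\begin{equation} \label{eq_hyp2}
\Vert \Phi(n,j)|_{\Lambda^{k\pm1}} \Vert \lesssim \e^{-\gamma(n-j)} \Vert \omega_n \Vert / \Vert \omega_j \Vert .
\end{equation}

For $f \in \C^d$ put $\Theta_j(f):=\Adj P_j \; \varepsilon(f) \, \Lambda Q_j$. This operator raises the degree by one and has norm $\lesssim \Vert f \Vert$. From (\ref{eq_factor})--(\ref{eq_int2}) we get
\begin{gather}
\Theta_j(P_ju)=\varepsilon(u)\Phi(j+1,j), \qquad \Theta_j(Q_ju)=\Phi(j+1,j)\varepsilon(u), \label{eq_I} \\
\iota(\xi P_j)\Phi(j+1,j)=\Phi(j+1,j)\iota(\xi Q_j), \label{eq_II} \\
\iota(\xi P_j)\Theta_j(f)+\Theta_j(f)\iota(\xi Q_j)=(\xi f)\,\Phi(j+1,j) . \label{eq_III}
\end{gather}
Define matrices $K(n,j) \in M_d(\C)$ through the bilinear forms
\begin{equation} \label{eq_green}
\xi K(n,j)f := \begin{cases} \ \ \ell_n \, \iota(\xi)\,\Phi(n,j+1)\,\Theta_j(f)\,\omega_j , & n>j , \\ -\ell_{j+1}\,\Theta_j(f)\,\Phi(j,n)\,\iota(\xi)\,\omega_n , & n \leq j . \end{cases}
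\end{equation}
In the first line $\Phi$ acts in degree $k+1$, and in the second in degree $k-1$. So (\ref{eq_omega}) and (\ref{eq_hyp2}) give $\Vert K(n,j) \Vert \lesssim \e^{-\gamma \vert n-j \vert}$. Thus $K$ defines a bounded operator on $\ell^2(\Z,\C^d)$.

\emph{$K$ is a right inverse.} The $(n,j)$ block of $L_xK$ is $P_nK(n+1,j)-Q_nK(n,j)$. Evaluated between $\xi$ and $f$, it equals
\[
\begin{array}{ll}
\big[\ell_{n+1}\iota(\xi P_n)\Phi(n+1,n)-\ell_n\iota(\xi Q_n)\big]\Phi(n,j+1)\Theta_j(f)\omega_j & \mbox{if } n>j , \\[4pt]
-\ell_{j+1}\Theta_j(f)\Phi(j,n+1)\big[\iota(\xi P_n)\Phi(n+1,n)-\Phi(n+1,n)\iota(\xi Q_n)\big]\omega_n & \mbox{if } n<j , \\[4pt]
\ell_{j+1}\big[\iota(\xi P_j)\Theta_j(f)+\Theta_j(f)\iota(\xi Q_j)\big]\omega_j & \mbox{if } n=j .
\end{array}
\]
The first two expressions vanish by (\ref{eq_II}) and (\ref{eq_omega}). The third equals $\xi f$ by (\ref{eq_III}). Hence $L_xK=I$.

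\emph{$K$ is a left inverse.} The $(n,j)$ block of $KL_x$ is $K(n,j-1)P_{j-1}-K(n,j)Q_j$. For $u \in \C^d$ set
\[
\alpha:=\ell_n\iota(\xi)\Phi(n,j)\varepsilon(u)\omega_j \ \ (n \geq j), \qquad \beta:=-\ell_j\varepsilon(u)\Phi(j,n)\iota(\xi)\omega_n \ \ (n \leq j) .
\]
By (\ref{eq_I}) and (\ref{eq_omega}),
\begin{equation} \label{eq_left}
\xi K(n,j-1)P_{j-1}u=\begin{cases} \alpha , & n \geq j , \\ \beta , & n<j , \end{cases} \qquad \xi K(n,j)Q_ju=\begin{cases} \alpha , & n>j , \\ \beta , & n \leq j . \end{cases}
\end{equation}
The difference vanishes for $n \neq j$. For $n=j$ it is $\alpha-\beta=\xi u$, by (\ref{eq_car}). Hence $KL_x=I$.

Since $x$ was arbitrary, $E \notin \Sigma$, and Lemma \ref{lem_split} applies. By its part (ii) and (\ref{eq_left}), $\xi\pi(x)u=\ell_0\varepsilon(u)\iota(\xi)\omega_0$. For the standard basis $e_i$ of $\C^d$, the operator $\sum_i\varepsilon(e_i)\iota(e_i^*)$ is multiplication by $k$ on $\Lambda^k$. Therefore $\kappa(x)=\operatorname{tr}\pi(x)=k$, and Lemma \ref{lem_split}\,(iv) gives the index.
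\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}: the inclusion ``$\subseteq$'']
Let $(\T,\bA^E) \in \DS$. The projections of $\Lambda$ onto its degrees commute with $\bA^E$, and hence with $\Pi_x$ by Lemma \ref{lem_DS}\,(i). So the line $S_x^{(1)}$ lies in a single degree, and all other degrees lie in $S_x^{(2)}$. The sets $X_k:=\{x : S_x^{(1)} \subseteq \Lambda^k\}$ are compact and $\T$-invariant, and they partition $X$. By Lemma \ref{lem_DS}, the hypotheses of Proposition \ref{prop_green} hold over each non-empty $X_k$. Thus $H_x-E$ is invertible for all $x\in X$.
\end{proof}

\section{Back to a single degree} \label{sec_last}

It remains to prove Theorems \ref{thm_gauge} and \ref{thm_sa}. Fix $1 \leq k \leq d-1$. We start from the identity
\begin{equation} \label{eq_sv}
\Vert A_n^{E,k-1}(x) \Vert \, \Vert A_n^{E,k+1}(x) \Vert = s_1(A_n^{E,k}(x)) \, s_2(A_n^{E,k}(x)) .
\end{equation}
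Both sides are continuous functions of the matrices $P(\T^jx)$, $Q(\T^jx)$, $0\leq j<n$, regarded as free variables. So in proving it we may assume that the $P(\T^jx)$ are invertible. Then $\bA_n^E(x)=t\,\Lambda B$ for a scalar $t$ and a matrix $B$, with singular values $\sigma_1 \geq \dots \geq \sigma_d$. Both sides of (\ref{eq_sv}) equal $\vert t \vert^2(\sigma_1\cdots\sigma_{k-1})^2\sigma_k\sigma_{k+1}$.

Next, let $A^{g,E,l}$, $0 \leq l \leq d$, be the cocycles of $H^g$, and put $Z(x):=\diag(I,\e^{g(\T^{-1}x)}I)$. Passing from $H$ to $H^g$ replaces $P(x)$ by $\e^{g(x)}P(x)Z(\T x)^{-1}$, and $Q(x)$ by $Q(x)Z(x)^{-1}$. Thus (\ref{eq_factor}) gives
\begin{equation} \label{eq_gauge}
A^{g,E,l}(x)=\e^{(m-l)g(x)} \, \Lambda^lZ(\T x) \, A^{E,l}(x) \, \Lambda^lZ(x)^{-1} .
\end{equation}
In particular, $(\T,A^{g,E,k}) \in \DS$ if and only if $(\T,A^{E,k}) \in \DS$.

Suppose that $(\T,A^{E,k}) \in \DS$, with $\lambda_n$ as in Lemma \ref{lem_DS}, and set
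\[
a_n^\pm(x):=\Vert A_n^{E,k\pm1}(x) \Vert/\lambda_n(x), \qquad g_n(x):=\sum_{j=0}^{n-1}g(\T^jx) .
\]
The functions $a_n^\pm$ are continuous, and $a^\pm_{n+l}(x) \leq a_n^\pm(\T^lx)a_l^\pm(x)$. By (\ref{eq_sv}) and Lemma \ref{lem_DS}\,(ii),
\begin{equation} \label{eq_prod}
\sup_{x \in X} a_n^+(x)a_n^-(x) \to 0 \quad \mbox{as } n \to +\infty .
\end{equation}

\begin{lemma} \label{lem_adm}
Let $(\T,A^{E,k}) \in \DS$. A function $g\in\mathcal{C}(X,\mathbb{R})$ satisfies (\ref{eq_adm}) if and only if, for some $\gamma>0$ and both signs,
\begin{equation} \label{eq_adm2}
\e^{\mp g_n(x)}a_n^\pm(x) \lesssim \e^{-\gamma n} .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq_gauge}) and Lemma \ref{lem_DS}\,(ii),
\[
\e^{\mp g_n(x)}a_n^\pm(x) \asymp \Vert A_n^{g,E,k\pm1}(x) \Vert/\Vert A_n^{g,E,k}(x) \Vert .
\]
If this decays exponentially, then Proposition \ref{prop_green} applies to $H^g$ and the dominated splitting of $A^{g,E,k}$, and gives (\ref{eq_adm}). Conversely, under (\ref{eq_adm}), Sec.~\ref{subsec_proof} applies to $H^g$ with $\kappa \equiv k$. Then $S_x^{(1)} \subseteq \Lambda^k$ and $\Lambda^{k\pm1} \subseteq S_x^{(2)}$, so (\ref{eq_ratio}) gives (\ref{eq_adm2}).
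\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gauge}]
If (\ref{eq_adm}) holds, then by Theorem \ref{thm_main} the full cocycle of $H^g$ is dominated, with dominating line in $\Lambda^k$. Restricting to $\Lambda^k$ and using (\ref{eq_gauge}), we get $(\T,A^{E,k}) \in \DS$.

Conversely, let $(\T,A^{E,k}) \in \DS$. By (\ref{eq_prod}) there are $N \in \mathbb{N}$ and $\eta>0$ with $(a_N^++\eta)(a_N^-+\eta) \leq 1/4$ on $X$. Define the continuous function
\[
g:=\frac{1}{2N}\log\frac{a_N^++\eta}{a_N^-+\eta}, \qquad \mbox{so that} \qquad a_N^\pm \leq \tfrac12 \e^{\pm Ng} .
\]
Let $n \geq 2N$ and $0 \leq i<N$. Cut $[0,n)$ into the intervals $[j,j+N)$ with $0 \leq j \leq n-N$ and $j \equiv i \pmod N$, and two remainders of length less than $N$. By submultiplicativity, $a_n^\pm(x)$ is at most a constant times the product of $a_N^\pm(\T^jx)$ over these $j$. Taking the geometric mean over $i$ gives
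\[
a_n^\pm(x) \lesssim \prod_{j=0}^{n-N}a_N^\pm(\T^jx)^{1/N} \lesssim 2^{-n/N}\e^{\pm g_n(x)} .
\]
This is (\ref{eq_adm2}), and Lemma \ref{lem_adm} yields (\ref{eq_adm}).

If $\T$ is uniquely ergodic with invariant measure $\mu$, then $g_n/n \to \int g \, \mathrm{d}\mu$ uniformly. So the constant $\int g \, \mathrm{d}\mu$ also satisfies (\ref{eq_adm2}), with a smaller $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sa}]
If $E \notin \Sigma$, then $H_{x,+}-E$ is Fredholm and normal, so its index is zero. Theorem \ref{thm_gauge} with $g=0$ gives $(\T,A^{E,m}) \in \DS$.

Conversely, let $(\T,A^{E,m}) \in \DS$. Since $\Sigma \subseteq \mathbb{R}$, we may assume that $E$ is real. By Theorem \ref{thm_gauge}, some $g$ satisfies (\ref{eq_adm}) with $k=m$. Self-adjointness of $H$ gives
\[
(H_x^g-E)^*=H_x^{-g}-E, \qquad (H_{x,+}^g-E)^*=H_{x,+}^{-g}-E .
\]
Hence $-g$ satisfies (\ref{eq_adm}) as well. By Lemma \ref{lem_adm}, the bound (\ref{eq_adm2}) holds for both $g$ and $-g$. The geometric mean of these two bounds is (\ref{eq_adm2}) for the zero function. Applying Lemma \ref{lem_adm} once more, we conclude that $E \notin \Sigma$.
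\end{proof}

\end{document}
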